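\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times,enumerate,hyperref}

\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\1}{\mathbf{1}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\zC}{\mathcal C}
\newcommand{\cL}{\mathbb L}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{CO}[theorem]{Corollary}
\newtheorem{PR}[theorem]{Proposition}
\newtheorem{RE}[theorem]{Remark}
\newtheorem*{claim*}{Claim}
\newenvironment{cproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\title{Total Dual Integrality without Non-degeneracy,\\ and Denominators in Ideal Clutters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guenin and Tun\c{c}el characterized the systems that are totally dual in a dense subgroup of the reals, and deduced a geometric characterization of non-degenerate totally dual integral (TDI) systems.
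We treat the discrete subgroups and obtain a geometric characterization of all TDI systems, which answers one of their questions.
It follows that resilient systems are TDI even when they are degenerate.
On their other question, we show that it is co-NP-complete to decide if a near-TDI faceted system is TDI.
Finally, towards Seymour's Dyadic Conjecture, we prove that every ideal clutter on $n$ elements has optimal fractional packings with a common denominator of size at most $\exp((1+o(1))\sqrt{2n})$.
\end{abstract}

\section{Introduction}\label{sec-intro}
Throughout, $M\in\Z^{m\times n}$ has rows $a_1,\ldots,a_m$, the vector $b$ is in $\Z^m$, and $Q:=\{x\in\R^n:Mx\leq b\}$ is nonempty.
A vector $w$ is {\em admissible} if the linear programs
\begin{align*}
& \max\{w^\top x: Mx\leq b\}, \tag{$P_w$}\\
& \min\{b^\top y: M^\top y=w,\ y\geq\0\} \tag{$D_w$}
\end{align*}
have optimal solutions, and then $\tau(w)$ denotes their common value.
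For a subgroup $\cL$ of $\R$ that contains $\Z$, the system $Mx\leq b$ is {\em totally dual in $\cL$} if $(D_w)$ has an optimal solution in $\cL^m$ whenever $w\in\cL^n$ is admissible.
The case $\cL=\Z$ is total dual integrality (TDI).
The system is {\em $\frac1N$-TDI} if $(D_w)$ has an optimal solution in $\frac1N\Z^m$ whenever $w\in\Z^n$ is admissible.

The key result of Guenin and Tun\c{c}el \cite[Theorem 2.2]{GT} characterizes total duality in $\cL$ when $\cL$ is dense.
Every other choice of $\cL$ has the form $\frac1k\Z$, and by scaling, total duality in $\frac1k\Z$ is the same as TDI.
That case is characterized in \cite{GT} only for non-degenerate systems.
Our key result, Theorem~\ref{key}, covers all systems.
We first describe its consequences, and then a separate result on ideal clutters.

\subsection{A geometric characterization of TDI systems}
For $i\in[m]:=\{1,\ldots,m\}$ and admissible $w\in\Z^n$, let
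\[
Q_i:=\{x\in Q: a_i^\top x\leq b_i-1\}
\qquad\mbox{and}\qquad
Q^w:=\{x\in Q: w^\top x\leq\tau(w)-1\}.
\]
Following \cite{GT}, the system is {\em resilient} if $Q,Q_1,\ldots,Q_m$ are integral polyhedra.
When $Q$ is full-dimensional, the system is {\em non-degenerate} if the rows that are tight at any given minimal face are linearly independent.
For such systems, TDI is equivalent to resiliency \cite[Theorem 1.5]{GT}.
The equivalence fails for degenerate systems (see \S\ref{intro-near}).
In general, what matters is the position of the polyhedra $Q_i$.

\begin{theorem}\label{intro-tdi}
Suppose that $Q$ is full-dimensional and that $M$ has no zero row.
Then $Mx\leq b$ is TDI if and only if $Q$ is integral and, for every nonzero admissible $w\in\Z^n$, the polyhedron $Q^w$ contains one of $Q_1,\ldots,Q_m$.
\end{theorem}

A system is {\em faceted} if $Q$ is full-dimensional, no constraint is redundant, and the coefficients and right-hand side of each constraint have greatest common divisor one.
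Guenin and Tun\c{c}el ask for a geometric characterization of the faceted systems that are TDI \cite[\S1.2]{GT}.
For a nonzero admissible $w\in\Z^n$, call $Q\setminus Q^w$ the {\em cap} of $w$.
It is the part of $Q$ that is lost when the supporting hyperplane with normal $w$ is shifted in by one.
The cap of a facet is the cap of its primitive outer normal.

\begin{CO}\label{intro-faceted}
A faceted system is TDI if and only if $Q$ is integral and every inclusion-wise maximal cap of $Q$ is the cap of a facet.
\end{CO}

\subsection{Resilient systems}
A system is {\em near-TDI} if, for every prime $p$ and every admissible $w\in\Z^n$, some optimal solution of $(D_w)$ has denominators that are powers of $p$.
For full-dimensional resilient systems that may be degenerate, \cite[Corollary 3.4]{GT} gives this property.
We show that they are TDI, and we identify the dual property that resiliency expresses.

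\begin{theorem}\label{intro-res}
Suppose that $Q$ is full-dimensional and that $M$ has no zero row.
Then $Mx\leq b$ is resilient if and only if, for every admissible $w\in\Z^n$ and every ordering of the constraints, the lexicographically largest optimal solution of $(D_w)$ is integral.
In particular, if $Mx\leq b$ is resilient then it is TDI.
\end{theorem}
\noindent
This is a counterpart of Sullivant's theorem \cite{Sul}, which characterizes the lattice polytopes whose pulling triangulations are all unimodular by having width one with respect to every facet.

\subsection{Near-TDI faceted systems}\label{intro-near}
The other question in \cite[\S1.2]{GT} is when a near-TDI faceted system is TDI.
Corollary~\ref{intro-faceted} gives a criterion, but it refers to all caps.
The next result shows that, unless NP equals co-NP, no criterion can provide short certificates.

\begin{theorem}\label{intro-hard}
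Deciding if a faceted system $Mx\leq\0$ is TDI is co-NP-complete, even for systems that are $\frac1N$-TDI for every integer $N\geq2$, and hence near-TDI.
\end{theorem}
\noindent
Without the restriction to near-TDI faceted systems, hardness is due to Ding, Feng and Zang \cite{DFZ}, and to Pap \cite{Pap} for $b=\0$.
Our construction also shows that non-degeneracy is essential in \cite[Remark 1.4 and Theorem 1.5]{GT}.
Every pointed cone whose faceted system is resilient and degenerate is linearly equivalent to one whose faceted system is TDI but not resilient, and to one whose faceted system is near-TDI but not TDI (Corollary~\ref{sharp}).

\subsection{Ideal clutters}
Let $\zC$ be a clutter on $n$ elements, with at least one member and no empty member.
Let $T(\zC)$ be the matrix whose rows are the characteristic vectors $\chi_S$ of the members $S$.
The {\em blocker} $b(\zC)$ consists of the minimal sets that meet all members.
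The clutter is {\em ideal} if its {\em covering system} $T(\zC)x\geq\1$, $x\geq\0$ defines an integral polyhedron.
It is {\em binary} if $|S\cap B|$ is odd for all $S\in\zC$ and $B\in b(\zC)$.

Seymour's Dyadic Conjecture \cite[\S79.3e]{Sch03} states that the covering system of an ideal clutter is {\em totally dual dyadic} (TDD): for integral weights, the dual has an optimal solution whose denominators are powers of two.
It holds for weights with optimal value two \cite{clean}, and for clutters in which every $|S\cap B|-1$ is zero or a power of two \cite[Theorem 5.1]{GT}.
See \cite{local} for a local version and for a list of further cases.
For arbitrary ideal clutters, the best published bound on the denominators that we know of is the $n^{O(n)}$ given by Cramer's rule.

We show that a prime power is needed in the denominators only when there are many large, nearly disjoint intersections.
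For $q\geq2$, a {\em $q$-web} of $\zC$ is a nonempty family $Z_1,\ldots,Z_r$ such that
\begin{enumerate}[\;w1.]
\item $Z_j=S_j\cap B_j$ for some $S_j\in\zC$ and $B_j\in b(\zC)$,
\item $1<|Z_j|<r$ and $|Z_j|\equiv1\pmod q$,
\item $|Z_j\cap Z_l|\leq1$ whenever $j\neq l$.
\end{enumerate}
For instance, in the clutter of triangles of $K_4$, the four members form a $2$-web.
Let $\kappa(\zC)$ be the least common multiple of the prime powers $q$ for which $\zC$ has a $q$-web, with $\kappa(\zC)=1$ if there are none.

\begin{theorem}\label{intro-web}
The covering system of an ideal clutter $\zC$ on $n$ elements is $\frac1N$-TDI for $N=t\,\kappa(\zC)$ and every integer $t\geq n^6$.
\end{theorem}

\begin{CO}\label{intro-sqrt}
Let $\zC$ be an ideal clutter on $n$ elements.
\begin{enumerate}[\;\;(a)]
\item Its covering system is $\frac1N$-TDI for some $N\leq\exp((1+o(1))\sqrt{2n})$ whose odd prime factors are all less than $\sqrt{2n}$.
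\item If $\zC$ has no $p$-web for any odd prime $p$, then its covering system is TDD.
This holds if there are no five intersections $S\cap B$ of size at least four that pairwise share at most one element.
It also holds if $\zC$ is binary and $n\leq27$.
\end{enumerate}
\end{CO}
\noindent
Part (b) contains \cite[Theorem 5.1]{GT}, whose hypothesis forbids even one set of such a web.
We do not settle the Dyadic Conjecture, not even when all intersections have size at most four.

\subsection{Organization of the paper}
We state the key result in \S\ref{sec-key} and prove it in \S\ref{sec-proof}.
Corollary~\ref{intro-faceted} and Theorem~\ref{intro-res} are derived in \S\ref{sec-app}, and Theorem~\ref{intro-hard} in \S\ref{sec-near}.
The results on clutters are proved in \S\ref{sec-dyadic}, which can be read on its own.

\section{The key result}\label{sec-key}
\subsection{Slacks and tilt constraints}
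For $i\in[m]$ and admissible $w$, define the affine functions
\[
s_i(x):=b_i-a_i^\top x \qquad\mbox{and}\qquad s_w(x):=\tau(w)-w^\top x.
\]
They are non-negative on $Q$, and $Q_i$ and $Q^w$ are the parts of $Q$ where they are at least one.

\begin{RE}\label{slack}
Let $w$ be admissible.
\begin{enumerate}[\;a.]
\item A vector $y\geq\0$ is optimal for $(D_w)$ if and only if $s_w=\sum_iy_is_i$ on $\R^n$.
\item If $\mu\geq0$ and $s_w\geq\mu s_i$ on $Q$, then $w':=w-\mu a_i$ is admissible and $s_{w'}=s_w-\mu s_i$.
\end{enumerate}
\end{RE}
\begin{proof}
The identity in (a) says that $M^\top y=w$ and $b^\top y=\tau(w)$.
In (b), the function $s_w-\mu s_i$ is non-negative on $Q$ and vanishes at the optimal solutions of $(P_w)$.
\end{proof}

For a nonempty face $F$ of $Q$, let $I(F)$ be the set of indices $i$ for which $s_i$ vanishes on $F$.
Let $M^=$ consist of the rows indexed by $I(Q)$.
A {\em down-face} of $F$ is a face $F^+\supset F$ of dimension $\dim(F)+1$.
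Suppose that $F$ is the optimal face of $(P_w)$, and pick $\rho\in F^+\setminus F$.
In our notation, the {\em $(w,F,F^+)$-tilt constraint} of \cite{GT} is
\[
\sum_{i\in I(F)}\frac{s_i(\rho)}{s_w(\rho)}\,u_i=1.
\]
The ratios do not depend on $\rho$, because $s_i$ and $s_w$ both vanish on the hyperplane $\aff(F)$ of $\aff(F^+)$.

\subsection{The characterization}
For dense $\cL$, the criterion of \cite{GT} asks that each tilt constraint, taken on its own, be solvable in $\cL$.
For $\cL=\Z$ we have to look at all the tilt constraints of $w$ together.
A set of integral vectors forms a {\em Hilbert cone} if every integral vector in its conic hull is a non-negative integer combination of the set.

\begin{theorem}\label{key}
The following are equivalent, where $w$ ranges over the admissible vectors in $\Z^n$ whose optimal face $F$ is not $Q$.
\begin{enumerate}[\;a.]
\item $Mx\leq b$ is TDI.
\item The rows of $M^=$ form a Hilbert cone, and for every $w$ there is $i\in I(F)\setminus I(Q)$ such that $u_i$ has coefficient at most one in the $(w,F,F^+)$-tilt constraint for every down-face $F^+$.
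\item The rows of $M^=$ form a Hilbert cone, $Q$ is integral, and for every $w$ there is $i\in[m]$ with $\emptyset\neq Q_i\subseteq Q^w$.
\end{enumerate}
\end{theorem}
\noindent
If $Q$ is integral, then $Q_i\neq\emptyset$ exactly when $i\notin I(Q)$.
So Theorem~\ref{intro-tdi} is the case $I(Q)=\emptyset$.
The passage from inclusions to slacks rests on the next statement, which is also proved in \S\ref{sec-proof}.

\begin{PR}\label{compare}
Let $Q$ be integral, let $w$ be admissible and let $\mu>0$.
Let $\sigma$ be an affine function with integer coefficients that is non-negative on $Q$.
If $s_w(x)\geq\mu$ for all $x\in Q$ with $\sigma(x)\geq1$, then $s_w\geq\mu\sigma$ on $Q$.
\end{PR}

We will use the theorem of Edmonds and Giles \cite{EG}: a rational polyhedron is integral if and only if every integral objective with a finite maximum over it has an integer maximum.
In particular, $Q$ is integral when $Mx\leq b$ is TDI.

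\section{Applications of Theorem~\ref{key}}\label{sec-app}
\subsection{Maximal caps}
\begin{proof}[Proof of Corollary~\ref{intro-faceted}]
We may assume that $Q$ is integral.
Each facet then contains an integral point, so the rows $a_i$ are the primitive outer normals of the facets and $Q_i=Q^{a_i}$.
By Theorem~\ref{intro-tdi}, the system is TDI if and only if every cap lies in the cap of a facet.
It therefore suffices to show that every cap lies in a maximal one.

Pick an interior point $x^\circ$ of $Q$ and a positive integer $k$ with $kx^\circ\in\Z^n$.
Suppose that the cap of $w$ is properly contained in the cap of $w'$.
Proposition~\ref{compare}, with $\sigma=s_{w'}$ and $\mu=1$, gives $s_{w'}\leq s_w$ on $Q$.
These functions are distinct, so $ks_{w'}(x^\circ)<ks_w(x^\circ)$.
Both sides are positive integers, hence every strictly increasing chain of caps is finite.
\end{proof}

\subsection{From resiliency to integral dual solutions}
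We first remove non-degeneracy from the sufficiency part of \cite[Theorem 4.1]{GT}.

\begin{CO}\label{res-tdi}
If $Mx\leq b$ is resilient and the rows of $M^=$ form a Hilbert cone, then $Mx\leq b$ is TDI.
\end{CO}
\begin{proof}
Let $w$ and $F$ be as in Theorem~\ref{key}, and pick any $i\in I(F)\setminus I(Q)$.
Then $Q_i$ is nonempty, integral and disjoint from $F$.
So the minimum of $s_w$ over $Q_i$ is a positive integer, and $Q_i\subseteq Q^w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro-res}]
Both properties imply that $Q$ is integral, so assume this.
All the $s_i$ are positive at an interior point of $Q$, so by Remark~\ref{slack}(a) the optimal solutions of $(D_w)$ form a polytope.
Let $\mu_i(w):=\min\{s_w(x):x\in Q_i\}$.

\begin{claim*}
$\mu_i(w)$ is the largest value of $y_i$ in an optimal solution $y$ of $(D_w)$.
\end{claim*}
\begin{cproof}
If $y$ is optimal then $s_w\geq y_is_i$ on $Q$, so $y_i\leq\mu_i(w)$.
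Conversely, $s_w\geq\mu_i(w)s_i$ on $Q$.
This is trivial if $\mu_i(w)=0$, and follows from Proposition~\ref{compare} otherwise.
By Remark~\ref{slack}, adding $\mu_i(w)$ to entry $i$ of an optimal dual solution for $w-\mu_i(w)a_i$ gives one for $w$.
\end{cproof}

The polyhedra $Q_i$ and $Q$ have the same recession cone.
By the theorem of Edmonds and Giles, $Q_i$ is thus integral if and only if $\mu_i(w)\in\Z$ for all admissible $w\in\Z^n$.
If the lexicographically largest solutions are integral, this holds by the claim, applied to an ordering that starts with $i$.

Now suppose that the system is resilient, and order the constraints as $1,\ldots,m$.
Set $w^0:=w$, and recursively $\bar y_i:=\mu_i(w^{i-1})$ and $w^i:=w^{i-1}-\bar y_ia_i$.
By induction, each $\bar y_i$ is an integer and each $w^i$ is integral and admissible.
By the claim and Remark~\ref{slack}, the optimal dual solutions for $w^{i-1}$ that maximize $y_i$ are exactly those for $w^i$, with $\bar y_i$ added to entry $i$.
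Hence $\bar y$ is the lexicographically largest optimal solution of $(D_w)$.
\end{proof}

\section{Near-TDI systems}\label{sec-near}
\subsection{Refining the lattice}
Let $Mx\leq\0$ be a resilient faceted system for which the cone $Q$ is pointed.
By a {\em ray} we mean the primitive integral generator $r$ of an extreme ray of $Q$, and we write $\varphi_r(w):=-w^\top r$.
The admissible vectors form the cone $K:=\cone\{a_1,\ldots,a_m\}$, whose facets are given by the inequalities $\varphi_r\geq0$.
If $\varphi_r(a_i)=k>0$, then $r/k$ is a vertex of $Q_i$, so $k=1$.
Thus
\begin{equation}\label{zero-one}
\varphi_r(a_i)\in\{0,1\}\quad\mbox{for every ray $r$ and every $i\in[m]$.}
\end{equation}

Fix distinct $j,l\in[m]$, and call them {\em linked} if $\varphi_r(a_j)=\varphi_r(a_l)=1$ for some ray $r$.
For $\beta\in\{1,3\}$, define the lattice
\[
\Gamma_\beta:=\Z^n+\tfrac12\Z a_j+\tfrac1\beta\Z a_l.
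\]
Replace $a_j$ by $a_j/2$ and $a_l$ by $a_l/\beta$, and express all the rows in a basis of $\Gamma_\beta$.
This gives an integral matrix $M_\beta$, and the cone $\{x:M_\beta x\leq\0\}$ is linearly equivalent to $Q$.
We keep working in the original coordinates.
There, the integral objectives of the new system are the vectors of $\Gamma_\beta$, and its integral points are those of
\[
\Gamma_\beta^*=\{x\in\Z^n:a_j^\top x\in2\Z,\ a_l^\top x\in\beta\Z\}.
\]

\begin{PR}\label{refine}
The systems $M_1x\leq\0$ and $M_3x\leq\0$ are faceted. Moreover,
\begin{enumerate}[\;a.]
\item $M_1x\leq\0$ is TDI, and it is not resilient if $j,l$ are linked;
\item $M_3x\leq\0$ is $\frac1N$-TDI for every $N\geq2$, and it is TDI if and only if $j,l$ are not linked.
\end{enumerate}
\end{PR}
\begin{proof}
Irredundancy and full dimension are inherited, so for the first statement we need only show that the new rows are primitive.
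No facet of $Q$ contains another.
So for $i\neq j$, some ray $r$ is tight for $j$ and not for $i$.
On $\beta r\in\Gamma_\beta^*$, the new row $i$ takes the value $-1$ if $i=l$, and $-\beta$ otherwise.
Likewise, for $i\neq l$, some ray $r'$ is tight for $l$ and not for $i$.
On $2r'\in\Gamma_\beta^*$, the new row $i$ takes the value $-1$ if $i=j$, and $-2$ otherwise.
As $\beta$ is odd, the values of each new row on $\Gamma_\beta^*$ have greatest common divisor one.

Call $w$ {\em solvable} if it is a non-negative integer combination of the new rows.
Every $w\in K\cap\Gamma_\beta$ can be written as $w=\lambda+\alpha a_j+\alpha'a_l$, with $\lambda\in\Z^n$, $\alpha\in\{0,\frac12\}$ and $\alpha'\in\frac1\beta\Z\cap[0,1)$.

\begin{claim*}
If $\alpha\alpha'=0$, or if $j,l$ are not linked, then $w$ is solvable.
\end{claim*}
\begin{cproof}
By \eqref{zero-one}, every ray $r$ satisfies $\varphi_r(\lambda)>\varphi_r(w)-1\geq-1$.
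As $\varphi_r(\lambda)$ is an integer, $\lambda\in K$.
By Corollary~\ref{res-tdi}, $\lambda$ is a non-negative integer combination of the $a_i$.
\end{cproof}

{\bf (a)} Here $\alpha'=0$, so the system is TDI by the claim.
A ray that links $j$ and $l$ is a vertex of $Q_l$, and it is not in $\Gamma_1^*$.

{\bf (b)} Let $w\in K\cap\Gamma_3$.
We can take $\alpha=0$ for $2w$ and $\alpha'=0$ for $3w$.
So both are solvable, and hence so is $Nw$ for every $N\geq2$.
If $j,l$ are not linked, then $w$ itself is solvable.
Suppose that $r$ links them.
Let $z$ be an integral vector in the relative interior of the facet $K\cap\ker\varphi_r$.
For a large integer $k$, the vector $w:=a_j/2-a_l/3+kz$ is in $K\cap\Gamma_3$, and $\varphi_r(w)=\frac16$.
On the new rows, $\varphi_r$ only takes values in $\{0,\frac13,\frac12,1\}$.
So $w$ is not solvable.
\end{proof}

\begin{CO}\label{sharp}
If $Mx\leq\0$ is degenerate, then $j,l$ can be chosen so that $M_1x\leq\0$ is TDI but not resilient, and $M_3x\leq\0$ is near-TDI but not TDI.
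\end{CO}
\begin{proof}
If no pair is linked, then for each $i$ some ray is tight for all constraints but $i$.
The rows are then linearly independent, a contradiction.
Apply Proposition~\ref{refine} to a linked pair.
\end{proof}

\subsection{Hardness}
\begin{proof}[Proof of Theorem~\ref{intro-hard}]
Recognizing TDI systems with integral $M$ is in co-NP \cite{CLS}.
Given a loopless digraph $D$ and distinct arcs $j,l$, it is NP-complete to decide if some simple directed cycle contains both; this is the two disjoint paths problem of Fortune, Hopcroft and Wyllie \cite{FHW}.
We may assume that $D$ is strongly connected.
Add a parallel copy of every arc, which does not change the answer.

Let the columns of $-M$ be a basis of the lattice of integral circulations of $D$.
Then $Mx\leq\0$ describes the pointed cone of non-negative circulations, with one constraint per arc.
The rays are the simple directed cycles.
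Every arc lies on one, so the cone is full-dimensional and the rows are primitive.
The circulation with value $-1$ on an arc and $1$ on its parallel copy violates exactly one constraint.
So the system is faceted.
It is resilient because the incidence matrix of $D$ is totally unimodular.

The constraints $j,l$ are linked exactly when the required cycle exists.
A basis of $\Gamma_3$, and hence $M_3$, can be computed in polynomial time using the Hermite normal form.
The result follows from Proposition~\ref{refine}(b).
\end{proof}

\section{The Dyadic Conjecture}\label{sec-dyadic}
Let $A$ be a finite set of nonzero vectors in a lattice $\Gamma$, and suppose that $K=\cone(A)$ is pointed.
For a face $G$ of $K$, let $\Lambda(G)$ be the lattice generated by $A\cap G$, and let $\Gamma(G):=\Gamma\cap\spn(G)$.
Let $\varepsilon_\Gamma(G)$ be the exponent of the finite group $\Gamma(G)/\Lambda(G)$, that is, the least positive integer $k$ with $k\Gamma(G)\subseteq\Lambda(G)$.
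That these groups govern total dual dyadicness was shown in \cite{TDD}.

A finite set $\Phi$ of linear forms {\em describes} $K$ if $K=\{w\in\spn(K):\varphi(w)\geq0\mbox{ for all }\varphi\in\Phi\}$.
Then $\Phi$ also describes every face $G$.
Each facet $G'$ of $G$ is {\em cut} by some $\varphi\in\Phi$, meaning that $G'=G\cap\ker\varphi$, and the forms that cut facets suffice to describe $G$.

\subsection{Descending to a face}
The first step of the next proof is the idea behind the braces of \cite{GT}.
We iterate it with a change of lattice in order to keep track of prime powers.

\begin{PR}\label{descent}
Suppose that $\Phi$ describes $K$ and that its forms are integer-valued on $\Gamma$.
Let $q=p^v$ divide $\varepsilon_\Gamma(K)$, where $p$ is prime and $v\geq1$.
Then $K$ has a face $H\neq\{\0\}$ such that, for every facet $H'$ of $H$,
\begin{enumerate}[\;a.]
\item some $\varphi\in\Phi$ cuts $H'$ and maps $A\cap H$ into $q\Z$;
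\item every linear form that is integer-valued on $\Gamma$ and vanishes on $H'$ maps $A\cap H$ into $p\Z$.
\end{enumerate}
\end{PR}
\begin{proof}
We use induction on $v$.
Let $G$ be a minimal face for which $q$ divides $\varepsilon_\Gamma(G)$. Then $G\neq\{\0\}$.

We show that $G$ satisfies (b).
Let $\psi$ be integer-valued on $\Gamma$ and vanish on a facet $G'$ of $G$.
Suppose that $p$ does not divide $\psi(a)$ for some $a\in A\cap G$.
For every $u\in\Gamma(G)$ we have $\psi(a)u-\psi(u)a\in\Gamma(G')$, and so $\varepsilon_\Gamma(G')\psi(a)u\in\Lambda(G)$.
Hence $\varepsilon_\Gamma(G)$ divides $\varepsilon_\Gamma(G')\psi(a)$.
Then $q$ divides $\varepsilon_\Gamma(G')$, contrary to the choice of $G$.

If $v=1$, then (b) implies (a) and we take $H=G$.
Otherwise, let
\[
\Gamma':=p\Gamma(G)+\Lambda(G)
\qquad\mbox{and}\qquad
\Phi':=\{\varphi/p:\varphi\in\Phi\mbox{ cuts a facet of }G\}.
\]
Then $\Phi'$ describes $G$, and its forms are integer-valued on $\Gamma'$ because $G$ satisfies (b).
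Moreover, $\varepsilon_{\Gamma'}(G)=\varepsilon_\Gamma(G)/p$ is divisible by $p^{v-1}$.
Apply induction to $A\cap G$, $\Gamma'$ and $\Phi'$ to get a face $H$ of $G$.
It satisfies (a) by the definition of $\Phi'$, and (b) because $\Gamma'\subseteq\Gamma$.
\end{proof}

\subsection{From faces to webs}
Let $\zC$ be an ideal clutter on $[n]$, let $B_0\in b(\zC)$, and write $e^f$ for the $f$-th unit vector.
Take $\Gamma=\Z^n$ and
\begin{equation}\label{clutter-A}
A:=\{\chi_S:S\in\zC,\ |S\cap B_0|=1\}\cup\{e^f:f\notin B_0\}.
\end{equation}
These are the rows of the covering system that are tight at $\chi_{B_0}$.
So $K=\cone(A)$ is the set of weights for which $\chi_{B_0}$ is optimal.
Since $\zC$ is ideal, its covering polyhedron has vertices $\chi_B$, $B\in b(\zC)$, and recession cone $\R^n_+$.
Hence $K$ is described by the set $\Phi$ consisting of the coordinate forms $w\mapsto w_f$ and the forms
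\[
\varphi_B(w):=w^\top(\chi_B-\chi_{B_0}),\qquad B\in b(\zC).
\]
For $\chi_S\in A$ we have $\varphi_B(\chi_S)=|S\cap B|-1$.
All other values of forms of $\Phi$ on vectors of $A$ are $0$ or $1$.

\begin{PR}\label{web}
If a prime power $q$ divides $\varepsilon_{\Z^n}(G)$ for some face $G$ of $K$, then $\zC$ has a $q$-web.
\end{PR}
\begin{proof}
Apply Proposition~\ref{descent} to $G$ to get a face $H$, and let $r:=\dim(H)$.
Let $H'$ be a facet of $H$.
The form given by (a) is at least $q\geq2$ on each vector of $A\cap(H\setminus H')$.
So this form is some $\varphi_B$, and these vectors are characteristic vectors of members.
Call $B$ the {\em cover of $H'$}.
As $H$ is pointed, every vector of $A\cap H$ lies outside some facet, and hence is the characteristic vector of a member.

\begin{claim*}
If $B$ is the cover of a facet $H'$ and $\chi_S\in A\cap H$, then $|S\cap B|<r$.
\end{claim*}
\begin{cproof}
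Let $f\in S\cap B$.
The coordinate form $w\mapsto w_f$ has value $1$ on $\chi_S$.
By Proposition~\ref{descent}(b), it does not vanish on $H'$.
So some $\chi_{S_f}\in A\cap H'$ has $f\in S_f$.
Since $\varphi_B$ vanishes on $H'$, we have $S_f\cap B=\{f\}$.
The vectors $\chi_{S_f}$, $f\in S\cap B$, are therefore linearly independent.
They lie in $H'$, which has dimension $r-1$.
\end{cproof}

Take a chain of faces $\{\0\}=H_0\subset H_1\subset\cdots\subset H_r=H$.
For $j\in[r]$, pick $\chi_{S_j}\in A\cap(H_j\setminus H_{j-1})$.
As $H_{j-1}$ is an intersection of facets of $H$, one of these facets contains $H_{j-1}$ and misses $\chi_{S_j}$.
Let $B_j$ be its cover, and let $Z_j:=S_j\cap B_j$.
Then $|Z_j|-1$ is a positive multiple of $q$, and $|Z_j|<r$ by the claim.
If $l<j$ then $\chi_{S_l}\in H_{j-1}$, so $|Z_l\cap Z_j|\leq|S_l\cap B_j|=1$.
Thus $Z_1,\ldots,Z_r$ is a $q$-web.
\end{proof}

\subsection{From lattices to packings}
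Proposition~\ref{web} yields integer combinations of $A$, and we need non-negative ones.
It is classical that a translate of $K\cap\Lambda(K)$ consists of such combinations, see \cite[Chapter 2]{BG}.
We bound the translation with a group argument in the manner of Gomory \cite{Gom}.
By a {\em sum} we mean a sum of vectors of $A$, with repetitions allowed, and its {\em length} is its number of terms.

\begin{PR}\label{round}
Let $A\subset\Z^n$.
Suppose that the pointed cone $K=\cone(A)$ is described by a set $\Phi$ of integral forms with values in $\{0,\ldots,h\}$ on $A$.
Let $\delta$ be a positive common multiple of the numbers $\varepsilon_{\Z^n}(G)$, over all faces $G$.
Then $t\delta w$ is a sum for every $w\in K\cap\Z^n$ and every integer $t\geq(hn)^3$.
\end{PR}
\begin{proof}
\begin{claim*}
For every face $G$ of dimension $d$, there is a sum $c_G\in\Lambda(G)$ of length at most $h^2\delta d^3$ such that $c_G+x$ is a sum for all $x\in G\cap\Lambda(G)$.
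\end{claim*}
\begin{cproof}
We use induction on $d$, taking $c_G=\0$ if $d=0$.
Let $\varphi\in\Phi$ cut a facet $G'$ of $G$.
Pick $a\in A\cap(G\setminus G')$ and let $g:=\varphi(a)$, so that $1\leq g\leq h$.
Let $z$ be the sum of $d-1$ linearly independent vectors of $A\cap G'$, and set
\[
c_G:=c_{G'}+dh^2\delta\,z+dh\delta\,a.
\]
Its length is at most $h^2\delta((d-1)^3+d^2)\leq h^2\delta d^3$.

Consider the group $\Pi:=\Lambda(G)/(\Lambda(G')+\Z a)$, and let $k:=g\delta$.
For $u\in\Lambda(G)$ we have $\delta(gu-\varphi(u)a)\in\Lambda(G')$.
So $k\Pi=0$, and hence $|\Pi|\leq k^d$.
Generate $\Pi$ by adjoining vectors of $A\cap G$ one at a time.
The successive indices $k_1,k_2,\ldots$ lie between $1$ and $k$, and their product is $|\Pi|$.
Every element of $\Pi$ is then represented by a sum of at most $\sum_i(k_i-1)$ vectors of $A\cap G$.
This number is at most $d(k-1)$: it is zero if $k=1$, and otherwise $(k_i-1)/(k-1)\leq\log k_i/\log k$ by concavity.

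Now let $x\in G\cap\Lambda(G)$.
By Carath\'eodory's theorem, after subtracting a sum we may assume that $x$ is a combination of at most $d$ vectors of $A\cap G$ with coefficients in $[0,1)$.
Then $0\leq\varphi(x)\leq dh$.
Write
\[
x=\sigma+\ell a+x',
\]
where $\sigma$ is a sum of length at most $d(k-1)$, $\ell\in\Z$ and $x'\in\Lambda(G')$.
Applying $\varphi$ gives $-dh\delta\leq\ell\leq dh/g$.
Hence, for every $\psi\in\Phi$,
\[
\psi(x')\geq-dh\,(g\delta-1+h/g)\geq-dh^2\delta,
\]
where the last step uses $h/g-1\leq(h-g)\delta$.
If $\psi$ cuts a facet of $G'$, then $\psi(z)\geq1$.
It follows that $x'+dh^2\delta z\in G'\cap\Lambda(G')$.
By induction,
\[
c_G+x=\sigma+(\ell+dh\delta)a+\bigl(c_{G'}+x'+dh^2\delta z\bigr)
\]
is a sum.
\end{cproof}

Let $G$ be the smallest face that contains $w$.
If $\psi\in\Phi$ cuts a facet of $G$, then $\psi(w)\geq1$ and $\psi(c_G)\leq\delta(hn)^3\leq t\delta$.
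Moreover, $\delta w\in\Lambda(G)$.
So $t\delta w-c_G\in G\cap\Lambda(G)$, and the claim applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro-web}]
The covering problem has an optimal solution exactly when $w\geq\0$.
Let $w\in\Z^n_+$, let $B_0\in b(\zC)$ have minimum weight, and define $A$ by \eqref{clutter-A}.
Then $w\in K$.
By Proposition~\ref{web}, every $\varepsilon_{\Z^n}(G)$ divides $\kappa(\zC)$.
Proposition~\ref{round}, with $h=n$ and $\delta=\kappa(\zC)$, expresses $Nw$ as a non-negative integer combination of rows that are tight at $\chi_{B_0}$.
Dividing by $N$ gives a dual solution, which is optimal by complementary slackness.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro-sqrt}]
Consider a $q$-web whose smallest set has size $k$.
It has more than $k$ sets, and $Z_j$ has at least $k-(j-1)$ elements outside $Z_1\cup\cdots\cup Z_{j-1}$.
Hence
\begin{equation}\label{count}
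n\geq k(k+1)/2.
\end{equation}
Apply Theorem~\ref{intro-web} with $t$ a power of two such that $n^6\leq t<2n^6$.

{\bf (a)} Since $k\geq q+1$, \eqref{count} gives $q<\sqrt{2n}$.
So $\kappa(\zC)$ has no prime factor as large as $\sqrt{2n}$, and it divides $\lcm(1,\ldots,\lfloor\sqrt{2n}\rfloor)$.
By the prime number theorem, the latter is $\exp((1+o(1))\sqrt{2n})$.

{\bf (b)} A $p^v$-web is also a $p$-web.
So if there is no $p$-web for odd $p$, then $N$ is a power of two.
For odd $p$, a $p$-web has at least five sets, each of size at least four.
If $\zC$ is binary, these sizes are also odd.
Then $k\geq2p+1\geq7$, and \eqref{count} gives $n\geq28$.
\end{proof}

\section{The proof of Theorem~\ref{key}}\label{sec-proof}
\subsection{Comparing slacks}
\begin{proof}[Proof of Proposition~\ref{compare}]
Let $v$ be an integral optimal solution of $(P_w)$.
Since $s_w(v)=0<\mu$, we have $\sigma(v)<1$, and so $\sigma(v)=0$.
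As $Q$ is the convex hull of its integral points, it suffices to show that $s_w(z)\geq\mu\sigma(z)$ for $z\in Q\cap\Z^n$.
Let $k:=\sigma(z)$. We may assume that $k\geq1$.
The point $x:=v+(z-v)/k$ is in $Q$ and has $\sigma(x)=1$.
Hence $\mu\leq s_w(x)=s_w(z)/k$.
\end{proof}

\subsection{The equivalences}
We pass through the test that subtracts one row at a time from the objective.
This test is standard for Hilbert cones; see Cook, Lov\'asz and Schrijver \cite{CLS}.

\begin{proof}[Proof of Theorem~\ref{key}]
For $w$ as in the statement, consider the condition
\begin{equation}\tag{$\star$}
s_i\leq s_w\mbox{ on $Q$, for some }i\notin I(Q).
\end{equation}

\begin{claim*}
$Mx\leq b$ is TDI if and only if the rows of $M^=$ form a Hilbert cone and $(\star)$ holds for every such $w$.
\end{claim*}
\begin{cproof}
Let $x^\circ$ be in the relative interior of $Q$, so that $s_i(x^\circ)>0$ exactly when $i\notin I(Q)$.
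By Remark~\ref{slack}(a), the vectors with optimal face $Q$ are the conic combinations of the rows of $M^=$, and their optimal dual solutions are the coefficient vectors of these combinations.
So the Hilbert cone condition says that all integral vectors with optimal face $Q$ have integral optimal dual solutions.

Suppose that the system is TDI and that $w$ has optimal face $F\neq Q$.
Write $s_w=\sum_iy_is_i$ with $y\in\Z^m_+$.
Since $s_w(x^\circ)>0$, some $i\notin I(Q)$ has $y_i\geq1$, and $(\star)$ follows.

For the converse, start with any admissible $w\in\Z^n$.
As long as its optimal face is not $Q$, replace $w$ by $w-a_i$, where $i$ is given by $(\star)$.
By Remark~\ref{slack}(b), each step keeps $w$ admissible and lowers the non-negative number $s_w(x^\circ)$ by at least $\min\{s_i(x^\circ):i\notin I(Q)\}$.
So the process ends, at a vector that has an integral optimal dual solution.
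Adding back the subtracted rows gives one for the original $w$, by Remark~\ref{slack}(a).
\end{cproof}

\noindent\fbox{(a) $\Leftrightarrow$ (b)}
An index that satisfies $(\star)$ is in $I(F)$, and its coefficients $s_i(\rho)/s_w(\rho)$ are at most one.
Conversely, let $i$ be as in (b).
Then $s_w-s_i$ vanishes on $F$ and is non-negative on every down-face of $F$.
At a relative interior point of $F$, the cone of feasible directions of $Q$ is generated by the directions along $F$ and the directions into its down-faces.
Hence $s_w-s_i\geq0$ on $Q$, which is $(\star)$.

\noindent\fbox{(a) $\Rightarrow$ (c)}
The polyhedron $Q$ is integral by the theorem of Edmonds and Giles.
If $i$ satisfies $(\star)$, then $Q_i\subseteq Q^w$.
Since $i\notin I(Q)$, some integral point of $Q$ has $s_i\geq1$, so $Q_i\neq\emptyset$.

\noindent\fbox{(c) $\Rightarrow$ (a)}
If $\emptyset\neq Q_i\subseteq Q^w$, then $i\notin I(Q)$, and Proposition~\ref{compare} with $\sigma=s_i$ and $\mu=1$ gives $(\star)$.
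\end{proof}

\end{document}
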